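\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[margin=1.05in]{geometry}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Sig}{\bm{\Sigma}}
\newcommand{\Del}{\bm{\Delta}}
\newcommand{\Lam}{\bm{\Lambda}}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\title{A Short Proof of the Minimum Leakage Theorem\\
for Vector Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

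\begin{document}
\maketitle

\begin{abstract}
We consider the lossy compression of a vector Gaussian source for a
legitimate user when an eavesdropper also sees the message, and each of
them has vector Gaussian side information. Ekrem and Ulukus gave an
outer bound on the rate, leakage and distortion region of this problem,
and showed that it yields the exact minimum leakage when the rate is
unconstrained. We give a short proof of both results. The chain rule and
one linear estimator bound the leakage of any code from below by the
maximum of a concave log-determinant. The Lagrange multipliers of this
maximization then give Gaussian auxiliary random variables that meet the
bound. The proof uses no Fisher information, no entropy power inequality
and no single-letter converse, and it covers arbitrary observation
matrices at once. It also expresses the minimum leakage as the value of
a convex program in one matrix.
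\end{abstract}

\section{Introduction}

The wiretap channel of Wyner~\cite{Wyner}, and its extension by
Csisz\'ar and K\"orner~\cite{CK}, showed that a better channel can be
turned into secrecy. In secure source coding over a public noiseless
link, side information plays this role. The lossless problem was treated
in~\cite{PR,GEP}. For the lossy problem, Merhav~\cite{Merhav} solved a
degraded setting, and Villard and Piantanida~\cite{VP,VPJ} described the
region for arbitrarily correlated side information in terms of two
auxiliary random variables.

Two papers evaluate this description for vector Gaussian sources. Ekrem
and Ulukus~\cite{EU} obtained an outer bound and the exact minimum
leakage. They start from the optimality conditions of a non-convex
problem over Gaussian auxiliaries, and use them to enhance the
legitimate user's side information in the manner of~\cite{WSS}. They
solve the enhanced problem with the de Bruijn identity, Fisher
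information inequalities and an intermediate value argument, and reach
general observation matrices by a further limit. Xu and Chen~\cite{XC}
later determined the whole region, which contains the result
of~\cite{EU}. Their proof avoids enhancement. It differentiates
entropies along a Gaussian perturbation path and bounds the derivative
by Fisher information inequalities.

Here, we prove the results of~\cite{EU} by running the enhancement
argument in the opposite direction. Every Gaussian observation that is
better than both side informations gives a lower bound on the leakage,
by an elementary argument that applies directly to block codes. Choosing
the best such observation is a convex program. Its multipliers give the
optimal auxiliary random variables by an explicit formula. These two
steps are Lemmas~\ref{lem:converse} and~\ref{lem:match} below. We do not
reprove the finite-rate tradeoff of~\cite{XC}.

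Several ingredients are borrowed. The use of a common enhanced
observation in this problem is due to~\cite{EU}. Our estimation step is
a form of the Gaussian variance-drop lemma, which Unal and
Wagner~\cite{UW} combined with enhancement for the Heegard--Berger
problem. Converses built from linear estimators and a semidefinite
program go back at least to Wang, Chen and Wu~\cite{WCW}. Reading an
optimal scheme off the optimality conditions of a genie-aided bound is
familiar from the multi-antenna wiretap channel~\cite{KW}. The feasible
set of our program also appears, with a different objective, in
Kolchinsky's work on Gaussian union information~\cite{Kolchinsky}. What
we add is the convex formula for the leakage and the explicit passage
from its multipliers to the auxiliaries, which together make the short
proof possible.

\section{Secure Lossy Source Coding}

Let $(\X_i,\Y_i,\Z_i)$, $i=1,\ldots,n$, be independent copies of a
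zero-mean jointly Gaussian triple $(\X,\Y,\Z)$. Logarithms are natural,
$|\cdot|$ is the determinant of a matrix, and $\K_{X|V}$ is the
covariance matrix of $\X-E[\X|V]$.

A code maps $\X^n$ to a message $M$ in a finite set $\mathcal{M}$, and
maps $(M,\Y^n)$ to a reconstruction $\hat{\X}^n$. The eavesdropper sees
$(M,\Z^n)$. The region $\mathcal{R}(\D)$ consists of the pairs $(R,I_e)$
such that, for every $\epsilon>0$, some code satisfies
\begin{gather}
\frac1n\log|\mathcal{M}|\leq R+\epsilon,\qquad
\frac1n I(\X^n;M,\Z^n)\leq I_e+\epsilon, \label{code1}\\
\frac1n\sum_{i=1}^n
E\big[(\X_i-\hat{\X}_i)(\X_i-\hat{\X}_i)^\top\big]
\preceq \D+\epsilon\Id. \label{code2}
\end{gather}
The minimum leakage $I_e^{\min}(\D)$ is the infimum of $I_e$ over
$\mathcal{R}(\D)$.

For auxiliary random variables with $U\to V\to\X\to(\Y,\Z)$, the
single-letter leakage of~\cite{VP} is
\begin{align}
C(U,V)&=I(V;\X)-I(V;\Y|U)+I(\X;\Z|U) \label{C1}\\
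&=I(\X;\Z)+I(\X;U|\Z)+I(\X;V|U,\Y), \label{C2}
\end{align}
where (\ref{C2}) follows from
$I(V;\X)=I(U;\X)+I(V;\Y|U)+I(\X;V|U,\Y)$ and from expanding $I(\X;U,\Z)$
in two ways. We quote the direct half of their coding theorem.

\begin{Theo}[{\cite[Theorem 1]{VP}, direct part}]
\label{thm:VP}
If $U\to V\to\X\to(\Y,\Z)$ are jointly Gaussian and
$\K_{X|VY}\preceq\D$, then
$\big(I(V;\X|\Y),\,C(U,V)\big)\in\mathcal{R}(\D)$.
\end{Theo}

This theorem is proved in~\cite{VP} for finite alphabets. We state it in
the standard Gaussian form that is also the starting point
of~\cite{EU,XC}. It is used only once, to say that the leakage of a
Gaussian pair $(U,V)$ is attained by codes. The outer bound and the
optimality of Gaussian auxiliaries do not depend on it.

\section{Vector Gaussian Sources}

Let $\X$ have covariance matrix $\K_X\succ\zero$, and let
\begin{align}
\Y=\X+\N_Y,\qquad \Z=\X+\N_Z, \label{aligned}
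\end{align}
where $(\N_Y,\N_Z)$ is independent of $\X$, and the two noises have
covariance matrices $\Sig_Y,\Sig_Z\succ\zero$ and any correlation. We
assume $\zero\prec\D\preceq\K_{X|Y}$. (For singular $\D$ the outer bound
below is infinite; the proof covers this case as well.) Define
$\F(\D)=\Sig_Y(\Sig_Y-\D)^{-1}\Sig_Y-\Sig_Y$ and
\begin{align}
\Phi&=\frac12\log\frac{|\K_X|}{|\K_{X|V}|}
-\frac12\log\frac{|\K_{X|U}+\Sig_Y|}{|\K_{X|V}+\Sig_Y|}
+\frac12\log\frac{|\K_{X|U}+\Sig_Z|}{|\Sig_Z|}, \label{Phi}\\
L^G(\D)&=\min_{\substack{\zero\preceq\K_{X|V}\preceq\K_{X|U}\preceq\K_X\\
\K_{X|V}\preceq\F(\D)}}\Phi, \label{LG}
\end{align}
where $\K_{X|U}$ and $\K_{X|V}$ are free matrix variables. The main
result of~\cite{EU} is the following outer bound.

\begin{Theo}[{\cite[Theorem 4]{EU}}]
\label{thm:outer}
Every $(R,I_e)\in\mathcal{R}(\D)$ satisfies
\begin{align}
R&\geq\frac12\log\frac{|\K_{X|Y}|}{|\D|}
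=\frac12\log\frac{|\K_X|}{|\F(\D)|}
-\frac12\log\frac{|\K_X+\Sig_Y|}{|\F(\D)+\Sig_Y|}, \label{rate}\\
I_e&\geq L^G(\D). \label{leak}
\end{align}
\end{Theo}

Our proof goes through a different optimization problem. Let
\begin{gather}
\Del=\D^{-1}-\K_{X|Y}^{-1},\qquad
\mathcal{K}=\{\K:\ \zero\preceq\K\preceq\K_{X|Y},\ \K\preceq\K_{X|Z}\},
\label{Delta}\\
L^*(\D)=I(\X;\Z)+\max_{\K\in\mathcal{K}}\ \frac12\log|\Id+\K\Del|.
\label{Lstar}
\end{gather}
Since $\Del\succeq\zero$ and
$|\Id+\K\Del|=|\Id+\Del^{1/2}\K\Del^{1/2}|$, this is the maximum of a
concave function over a compact convex set.

\begin{Theo}
\label{thm:min}
We have
\begin{align}
I_e^{\min}(\D)=
\min_{\substack{U\to V\to\X\to(\Y,\Z)\\ \K_{X|VY}\preceq\D}}C(U,V)
=L^G(\D)=L^*(\D). \label{equalities}
\end{align}
\end{Theo}

The first two equalities are those of~\cite[Theorem 5]{EU} and its
proof. We have not found the last one in the literature. In it, $\Del$
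is the precision that the message must add to what the legitimate user
already has. The matrix $\K$ is the residual covariance of a fictitious
observer who is at least as well informed as each receiver. The leakage
beyond $I(\X;\Z)$ is the largest amount of information that the
precision $\Del$ can bring to such an observer.

\begin{Example}
Suppose that $\K_{X|Y}$, $\K_{X|Z}$ and $\D$ are diagonal, with entries
$a_\ell$, $b_\ell$ and $D_\ell$. This includes both examples
of~\cite{EU}. Every $\K\in\mathcal{K}$ has
$K_{\ell\ell}\leq\min\{a_\ell,b_\ell\}$, so by Hadamard's inequality the
diagonal matrix with these minima as entries is optimal. Hence
\begin{align*}
I_e^{\min}(\D)=I(\X;\Z)+\frac12\sum_\ell
\log\left(1+\Big(\frac1{D_\ell}-\frac1{a_\ell}\Big)
\min\{a_\ell,b_\ell\}\right).
\end{align*}
\end{Example}

\section{Proof of Theorems~\ref{thm:outer} and~\ref{thm:min}}
\label{sec:proof}

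We first whiten the noises. With $\bH_Y=\Sig_Y^{-1/2}$ and
$\bH_Z=\Sig_Z^{-1/2}$, the model (\ref{aligned}) is equivalent to
\begin{align}
\Y=\bH_Y\X+\N_Y,\qquad \Z=\bH_Z\X+\N_Z, \label{general}
\end{align}
where each noise is now standard Gaussian. In this notation,
\begin{gather}
\F(\D)=(\D^{-1}-\bH_Y^\top\bH_Y)^{-1}, \label{Fgen}\\
\Phi=\frac12\log\frac{|\K_X|}{|\K_{X|V}|}
-\frac12\log\frac{|\bH_Y\K_{X|U}\bH_Y^\top+\Id|}
{|\bH_Y\K_{X|V}\bH_Y^\top+\Id|}
+\frac12\log|\bH_Z\K_{X|U}\bH_Z^\top+\Id|, \label{Phigen}
\end{gather}
and the equality in (\ref{rate}) reads
\begin{align}
\frac12\log\frac{|\K_{X|Y}|}{|\D|}
=\frac12\log\frac{|\K_X|}{|\F(\D)|}
-\frac12\log\frac{|\bH_Y\K_X\bH_Y^\top+\Id|}
{|\bH_Y\F(\D)\bH_Y^\top+\Id|}. \label{rategen}
\end{align}
From now on, $\bH_Y$ and $\bH_Z$ may be any matrices. Recall that in a
jointly Gaussian model, observing $\bH\X$ in independent standard noise
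adds $\bH^\top\bH$ to the inverse conditional covariance of $\X$. Thus
$\K_{X|Y}^{-1}=\K_X^{-1}+\bH_Y^\top\bH_Y$, and likewise for $\Z$. In
particular, $\F(\D)^{-1}=\K_X^{-1}+\Del\succ\zero$. The identity
$|\bH\A\bH^\top+\Id|=|\A|\,|\A^{-1}+\bH^\top\bH|$, applied to $\A=\K_X$
and $\A=\F(\D)$, gives (\ref{rategen}).

All lower bounds come from the following lemma, which is proved in
Appendix~\ref{app:converse}.

\begin{Lem}
\label{lem:converse}
Let $(U,V)\to\X^n\to(\Y^n,\Z^n)$, and let $\hat{\X}^n$ be a function of
$(V,\Y^n)$ with
$\frac1n\sum_iE[(\X_i-\hat{\X}_i)(\X_i-\hat{\X}_i)^\top]\preceq\D$.
Here $\D$ is any positive definite matrix and $\Del$ is given by
(\ref{Delta}). Then, for every positive definite $\K\in\mathcal{K}$,
\begin{align}
I(\X^n;U|\Z^n)+I(\X^n;V|U,\Y^n)\geq\frac n2\log|\Id+\K\Del|.
\label{converse}
\end{align}
\end{Lem}

Take a code satisfying (\ref{code1})--(\ref{code2}), and apply the lemma
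with $U=V=M$ and with $\D+\epsilon\Id$ in place of $\D$. We have
$I(\X^n;M,\Z^n)=nI(\X;\Z)+I(\X^n;M|\Z^n)$, and the positive definite
matrices in $\mathcal{K}$ are dense in $\mathcal{K}$. Letting
$\epsilon\to0$ and then maximizing over $\K$, we obtain
\begin{align}
I_e\geq L^*(\D). \label{codebound}
\end{align}
Apply the lemma again with $\Y$ in the role of $\Z$ and $\K=\K_{X|Y}$.
This gives
\begin{align*}
R+\epsilon\geq\frac1nI(\X^n;M|\Y^n)
\geq\frac12\log\frac{|\K_{X|Y}|}{|\D+\epsilon\Id|},
\end{align*}
which proves (\ref{rate}). If $\D$ is singular, both bounds diverge as
$\epsilon\to0$, so no finite rate or leakage is achievable. Finally, the
lemma with $n=1$ and $\hat{\X}=E[\X|V,\Y]$, together with (\ref{C2}),
shows that
\begin{align}
C(U,V)\geq L^*(\D)\qquad\text{whenever }\K_{X|VY}\preceq\D.
\label{letterbound}
\end{align}

Next, we consider Gaussian auxiliaries. For
$\zero\preceq\bS\preceq\T$, let
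\begin{align}
U=\bS^{1/2}\X+\N_1,\qquad V=\big(U,\ (\T-\bS)^{1/2}\X+\N_2\big),
\label{UV}
\end{align}
where $\N_1,\N_2$ are standard Gaussian and independent of each other
and of $(\X,\Y,\Z)$. Then $U\to V\to\X\to(\Y,\Z)$, and
\begin{align*}
\K_{X|U}^{-1}=\K_X^{-1}+\bS,\qquad
\K_{X|V}^{-1}=\K_X^{-1}+\T,\qquad
\K_{X|VY}^{-1}=\K_{X|Y}^{-1}+\T.
\end{align*}
Each of the constraints $\K_{X|VY}\preceq\D$ and
$\K_{X|V}\preceq\F(\D)$ is therefore equivalent to $\T\succeq\Del$. So
the pairs (\ref{UV}) with $\T\succeq\Del$ produce exactly the feasible
points of (\ref{LG}) with $\K_{X|V}\succ\zero$. At the remaining
feasible points, $\Phi=+\infty$. Evaluating (\ref{C1}) and (\ref{C2})
for (\ref{UV}) gives
\begin{align}
\Phi=C(U,V)=I(\X;\Z)+\frac12\log
\frac{|\Id+\K_{X|Z}\bS|\,|\Id+\K_{X|Y}\T|}{|\Id+\K_{X|Y}\bS|}.
\label{value}
\end{align}
The next lemma, which is proved in Appendix~\ref{app:match}, shows that
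one of these pairs meets the bound (\ref{letterbound}).

\begin{Lem}
\label{lem:match}
Let $\K$ attain the maximum in (\ref{Lstar}). There are matrices
$\zero\preceq\bS\preceq\T$ with $\T\succeq\Del$ such that
\begin{align}
\frac{|\Id+\K_{X|Z}\bS|\,|\Id+\K_{X|Y}\T|}{|\Id+\K_{X|Y}\bS|}
=|\Id+\K\Del|. \label{match}
\end{align}
\end{Lem}

By (\ref{letterbound}), (\ref{value}) and Lemma~\ref{lem:match}, the
minimum of $C(U,V)$ in (\ref{equalities}) and the minimum $L^G(\D)$ are
both attained, and both equal $L^*(\D)$. With (\ref{codebound}), this
proves (\ref{leak}) and completes the proof of Theorem~\ref{thm:outer}.
Theorem~\ref{thm:VP}, applied to the pair given by
Lemma~\ref{lem:match}, shows that $I_e^{\min}(\D)\leq L^*(\D)$. With
(\ref{codebound}), this completes the proof of Theorem~\ref{thm:min}.

\section{General Case}

Section~\ref{sec:proof} puts no condition on the size or rank of $\bH_Y$
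and $\bH_Z$. Hence it has already proved the following theorem.

\begin{Theo}
\label{thm:general}
Theorems~\ref{thm:outer} and~\ref{thm:min} hold for the model
(\ref{general}) with arbitrary $\bH_Y$ and $\bH_Z$, where $\F(\D)$,
$\Phi$ and the rate bound are given by (\ref{Fgen}), (\ref{Phigen}) and
(\ref{rategen}).
\end{Theo}

This contains~\cite[Theorems 6 and 7]{EU}, and gives equality in the
latter, which is stated there as a lower bound.\footnote{In those two
statements, the last term of (\ref{Phigen}) is printed with $\bH_Y$.
Comparison with (\ref{Phi}) shows that $\bH_Z$ is meant.}

\section{Conclusions}

We have given a short proof of the outer bound and the minimum leakage
formula of Ekrem and Ulukus. Apart from the chain rule, its only
information theoretic inequalities are the nonnegativity of mutual
information and the Gaussian maximum entropy bound. The minimum leakage
is the value of the convex program (\ref{Lstar}), and the multipliers of
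that program specify both layers of an optimal code.

\appendix
\section*{Appendices}

\section{Proof of Lemma~\ref{lem:converse}}
\label{app:converse}

We first raise both receivers to the residual covariance $\K$. Since
$\K\in\mathcal{K}$, we can define
\begin{align*}
\G_Y=\big(\K^{-1}-\K_{X|Y}^{-1}\big)^{1/2},\qquad
\G_Z=\big(\K^{-1}-\K_{X|Z}^{-1}\big)^{1/2}.
\end{align*}
Let $\Y_i'=\G_Y\X_i+\N_i'$ and $\Z_i'=\G_Z\X_i+\N_i''$, where the new
noises are standard Gaussian and independent of each other and of
everything else. Put $\tilde{\Y}=(\Y,\Y')$ and $\tilde{\Z}=(\Z,\Z')$.

Each of $\tilde{\Y}$ and $\tilde{\Z}$ has the form $\bH\X+\N$, with $\N$
standard Gaussian and $\bH^\top\bH=\K^{-1}-\K_X^{-1}$. Such observations
are statistically equivalent~\cite{HT}. Indeed, the component orthogonal
to the range of $\bH$ is independent noise. The other component is in
one-to-one correspondence with $\bH^\top(\bH\X+\N)$, whose law given
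$\X$ is Gaussian with mean $\bH^\top\bH\X$ and covariance
$\bH^\top\bH$. Hence $I(\X^n;U|\tilde{\Z}^n)=I(\X^n;U|\tilde{\Y}^n)$,
and
\begin{align}
I(\X^n;U|\Z^n)+I(\X^n;V|U,\Y^n)
&\geq I(\X^n;U|\tilde{\Z}^n)+I(\X^n;V|U,\tilde{\Y}^n) \label{step1}\\
&=I(\X^n;U,V|\tilde{\Y}^n) \nonumber\\
&\geq h(\X^n|\tilde{\Y}^n)-h(\X^n|V,\tilde{\Y}^n). \label{step2}
\end{align}
Here (\ref{step1}) holds because the new noises are independent of
$(U,V,\X^n,\Y^n,\Z^n)$. For the first term,
$I(\X^n;U|\Z^n)=I(\X^n,\Z'^n;U|\Z^n)\geq I(\X^n;U|\tilde{\Z}^n)$, and
the second term is treated in the same way.

Next, we combine $\hat{\X}_i$ with the new observation $\Y_i'$. Let
$\B=\D^{-1}+\G_Y^2=\K^{-1}+\Del$, which is positive definite, and let
$\tilde{\X}_i=\B^{-1}(\D^{-1}\hat{\X}_i+\G_Y\Y_i')$. This is a function
of $(V,\tilde{\Y}^n)$, and its error is
\begin{align*}
\X_i-\tilde{\X}_i
=\B^{-1}\big(\D^{-1}(\X_i-\hat{\X}_i)-\G_Y\N_i'\big).
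\end{align*}
Since $\N_i'$ has zero mean and is independent of $\X_i-\hat{\X}_i$,
\begin{align*}
\frac1n\sum_{i=1}^n
E\big[(\X_i-\tilde{\X}_i)(\X_i-\tilde{\X}_i)^\top\big]
\preceq\B^{-1}(\D^{-1}+\G_Y^2)\B^{-1}=\B^{-1}.
\end{align*}
The Gaussian maximum entropy bound and the concavity of $\log|\cdot|$
now give
\begin{align*}
h(\X^n|V,\tilde{\Y}^n)\leq\sum_{i=1}^nh(\X_i-\tilde{\X}_i)
\leq\frac n2\log|2\pi e\,\B^{-1}|.
\end{align*}
As $h(\X^n|\tilde{\Y}^n)=\frac n2\log|2\pi e\,\K|$, the right side of
(\ref{step2}) is at least
$\frac n2\log|\K\B|=\frac n2\log|\Id+\K\Del|$. \qed

\section{Proof of Lemma~\ref{lem:match}}
\label{app:match}

The concave function $\log|\Id+\K\Del|$ has gradient
$\Del(\Id+\K\Del)^{-1}$. The three linear matrix inequalities defining
$\mathcal{K}$ hold strictly at a small positive multiple of $\Id$. Under
this Slater condition, the KKT conditions hold at the
maximizer~\cite[Section 5.9]{BV}. That is, there are
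$\Lam_0,\Lam_Y,\Lam_Z\succeq\zero$ with
\begin{gather}
\Lam:=\Lam_Y+\Lam_Z=\Del(\Id+\K\Del)^{-1}+\Lam_0, \label{KKT1}\\
\K\Lam_0=\Lam_0\K=\zero,\qquad
(\K_{X|Y}-\K)\Lam_Y=\zero,\qquad
(\K_{X|Z}-\K)\Lam_Z=\zero. \label{KKT2}
\end{gather}
Multiplying (\ref{KKT1}) by $\K$ on the left gives
\begin{align}
\Id-\K\Lam=(\Id+\K\Del)^{-1}. \label{inverse}
\end{align}
Thus all eigenvalues of $\K\Lam$ are less than one, which means that
$\K^{1/2}\Lam\K^{1/2}\prec\Id$. For $\zero\preceq\bP\preceq\Lam$ we can
therefore define
\begin{align*}
\psi(\bP)=\bP(\Id-\K\bP)^{-1}
=\lim_{\delta\downarrow0}\big((\bP+\delta\Id)^{-1}-\K\big)^{-1}.
\end{align*}
For small $\delta>0$ we have
$(\bP+\delta\Id)^{-1}\succeq(\Lam+\delta\Id)^{-1}\succ\K$. Since
inversion reverses the order of positive definite matrices, the second
expression shows that $\zero\preceq\psi(\bP)\preceq\psi(\Lam)$.

We choose
\begin{align*}
\bS=\psi(\Lam_Z),\qquad \T=\psi(\Lam).
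\end{align*}
Then $\zero\preceq\bS\preceq\T$. By (\ref{KKT1})--(\ref{inverse}), we
also have $\T=\Lam(\Id+\K\Del)=\Del+\Lam_0\succeq\Del$.

It remains to check (\ref{match}). For any square matrix $\A$, the
definition of $\psi$ gives
$\Id+\A\psi(\bP)=\big(\Id+(\A-\K)\bP\big)(\Id-\K\bP)^{-1}$. We take
determinants, and use the consequences $(\K_{X|Z}-\K)\Lam_Z=\zero$ and
$(\K_{X|Y}-\K)\Lam=(\K_{X|Y}-\K)\Lam_Z$ of (\ref{KKT2}). With
$c=|\Id+(\K_{X|Y}-\K)\Lam_Z|\geq1$, this yields
\begin{align*}
|\Id+\K_{X|Z}\bS|=\frac1{|\Id-\K\Lam_Z|},\quad
|\Id+\K_{X|Y}\bS|=\frac c{|\Id-\K\Lam_Z|},\quad
|\Id+\K_{X|Y}\T|=\frac c{|\Id-\K\Lam|}.
\end{align*}
The left side of (\ref{match}) is therefore $1/|\Id-\K\Lam|$, which
equals $|\Id+\K\Del|$ by (\ref{inverse}). \qed

\end{document}
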